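\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{locquestion*}{Localization question}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{A local-to-global principle for zero sets and inner factors}
\author{Claude}
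\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A non-negative function on the unit disc whose growth obeys Levinson's $\log\log$ condition dominates a non-zero analytic function as soon as it does so near each point of the closed disc. The growth condition is sharp. We also show that subsets of zero sets, as well as inner factors, are determined locally in every Banach space of analytic functions whose forward and backward shifts are non-quasianalytic. In a Bergman space with an arbitrary radial weight, every discrete set of uniqueness contains one that converges to a single boundary point if and only if the weight satisfies the $\log\log$ condition. In particular, this answers a question of Hartz and Richter. On the ball, the corresponding statement fails in all Hardy and standard Bergman spaces with finite exponent.
\end{abstract}

\maketitle

\section{Introduction}

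Let $\cB$ be a space of analytic functions on the open unit disc $\D$, and let $Z$ be a sequence in $\D$. Points may be repeated, and vanishing on $Z$ is understood with multiplicities. We call $Z$ a \emph{vanishing set} for $\cB$ if some non-zero function in $\cB$ vanishes on $Z$, and a \emph{set of uniqueness} otherwise. Thus the vanishing sets are the subsets of zero sets. We say that $Z$ is \emph{discrete} if it does not accumulate in $\D$.

In the Hardy spaces, the vanishing sets are described by the Blaschke condition, which can be checked separately near each point of the unit circle $\T$. In most other spaces they are much harder to describe; see \cite{Luecking,Seip} for Bergman spaces, \cite{BEK,HR} for the Dirichlet space, and \cite{ACP} for the spaces $\ell^p_A$ of functions with $p$-summable Taylor coefficients. This article is about a more basic matter.

\begin{locquestion*}
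  In which spaces is being a vanishing set a local condition at the boundary?
\end{locquestion*}

To be precise, we say that $\cB$ has the \emph{localization property} if a discrete sequence $Z$ is a vanishing set whenever each $w \in \T$ has a neighborhood $U$ such that $Z \cap U$ is a vanishing set. We say that $\cB$ has the \emph{one-point property} if every discrete set of uniqueness has a subsequence that converges to a point of $\T$ and is still a set of uniqueness.

Hartz and Richter proved that the Dirichlet space has the one-point property. Their theorem \cite[Theorem 2.5]{HR} covers other Banach spaces as well, its main hypothesis being that finite unions of zero sets are zero sets. This hypothesis fails in the Bergman space by a theorem of Horowitz \cite{Horowitz}, and they asked whether the one-point property holds there nonetheless \cite[Question 2.8]{HR}. We will see that unions play no role on the disc. What matters is non-quasianalyticity.

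We begin with Bergman spaces. A \emph{radial weight} is a non-negative radial function $\omega \in L^1(\D)$ such that
\[
  \widehat\omega(r) = \int_{r<|z|<1} \omega \, dA > 0 \quad \text{ for all } r \in [0,1).
\]
Here $A$ is planar Lebesgue measure divided by $\pi$. No regularity is assumed. The space $A^p_\omega$ consists of the analytic functions with $\|f\|^p = \int_\D |f|^p \omega \, dA < \infty$.

\begin{theorem}
  \label{thm:bergman}
  For $0<p<\infty$ and a radial weight $\omega$, the following are equivalent:
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item $A^p_\omega$ has the one-point property;
    \item $A^p_\omega$ has the localization property;
    \item $\int_0^1 \log^+\log^+ \frac{1}{\widehat\omega(r)} \, dr < \infty$;
    \item $\sum_{n \ge 1} n^{-2} \log \|z^n\| > -\infty$.
  \end{enumerate}
  If these conditions fail, then there is a discrete set of uniqueness $S$ such that every subsequence of $S$ that does not accumulate at all points of $\T$ is a vanishing set.
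\end{theorem}

The case $\omega=1$ answers the question of Hartz and Richter. In that case vanishing sets are the same as zero sets \cite{Horowitz}. For $\omega(z) = \exp(-\exp((1-|z|)^{-\beta}))$ with $\beta>0$, the conditions hold exactly when $\beta<1$.

The positive half of Theorem \ref{thm:bergman} comes from a statement that involves no function space. A function $g$ defined on a subset of $\D$ has \emph{Levinson growth} if $M(r) = \sup\{|g(z)|: |z| \le r\}$ satisfies
\begin{equation}
  \label{eqn:loglog}
  \int_0^1 \log^+\log^+ M(r) \, dr < \infty.
\end{equation}

\begin{theorem}
  \label{thm:majorant}
  Let $W: \D \to [0,\infty)$ be any function of Levinson growth. Suppose that each point of $\overline{\D}$ is the center of an open disc $U$ for which there is an analytic function $g \not\equiv 0$ on $U \cap \D$ with $|g| \le W$. Then there is an analytic function $f \not\equiv 0$ on $\D$ with $|f| \le W$.
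\end{theorem}

For each non-decreasing $M$ that violates \eqref{eqn:loglog}, there is a counterexample with $W(z) \le M(|z|)$; see Corollary \ref{cor:sharp}.

Here is what the theorem says about zeros. Suppose that $U_1,\ldots,U_m$ cover $\T$ and that $f_j$ vanishes on $Z \cap U_j$. The product $f_1 \cdots f_m$ vanishes on all but finitely many points of $Z$, but it is too large to stay in a Bergman space. Theorem \ref{thm:majorant} replaces it by a function that is no larger than the \emph{sum} $1+|f_1| + \dots + |f_m|$.

This is related to the multiplicative Cousin problem with bounds, which was studied for bounded data by Stout \cite{Stout} and for the Nevanlinna class by Zarantonello \cite{Zarantonello}. In our setting, no compatibility between the local functions is assumed, and their quotients may have zeros and poles. In exchange, the global function may have additional zeros.

The same method applies to norms that do not depend on $|f|$ alone. By a Banach space of analytic functions, we mean a non-zero one in which point evaluations are continuous. Let $M_z f = zf$ and $Lf = (f-f(0))/z$. Following \cite{HR}, we say that $\cB$ has the \emph{Fatou property} if its closed unit ball is closed under locally uniform convergence. If $\cB \subset H^1$, then an inner function $I$ is a \emph{factor} of $\cB$ if $IH^1 \cap \cB \ne \{0\}$. For an open set $U \subset \C$, let $I_U$ be the inner function formed from the zeros of $I$ in $U$ and the restriction of the singular measure of $I$ to $U$.

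\begin{theorem}
  \label{thm:banach}
  Let $\cB$ be a Banach space of analytic functions on $\D$ that is invariant under $M_z$ and $L$, and assume that
  \begin{equation}
    \label{eqn:nqa}
    \sum_{n=1}^\infty \frac{\log^+\|M_z^n\| + \log^+\|L^n\|}{n^2} < \infty.
  \end{equation}
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item $\cB$ has the localization property. If $\cB$ has the Fatou property, then it has the one-point property.
    \item If $\cB \subset H^1$, then an inner function $I$ is a factor of $\cB$ if and only if each $w \in \T$ has an open neighborhood $U$ such that $I_U$ is a factor of $\cB$.
  \end{enumerate}
\end{theorem}

Condition \eqref{eqn:nqa} holds whenever the powers of the two shifts grow at most polynomially, as they do on the Dirichlet and Bloch spaces and on $\ell^p_A$. The scale $\ell^p_A$ is instructive. Abakumov, Chalendar and Poltoratski \cite{ACP} showed that for $p>2$ a union of two zero sets can be a set of uniqueness, and that for $1 \le p<2$ a vanishing set need not be a zero set. Both phenomena are excluded by the hypotheses of \cite[Theorem 2.5]{HR}, and yet all of these spaces have the one-point property. An application to complex M\"untz systems is given in Corollary \ref{cor:muntz}.

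Theorem \ref{thm:bergman} shows that the condition on $L$ is sharp; see Remark \ref{rem:sharp}. The Fatou property cannot be dropped from the second statement in (a), because the disc algebra does not have the one-point property \cite[Remark 2.6]{HR}.

Under \eqref{eqn:nqa}, two vanishing sets with no common accumulation point have a union that is again a vanishing set. Our last result shows that this is special to one variable. Let $\Ball_d$ be the unit ball of $\C^d$, and let $A^p_\alpha(\Ball_d)$ be the Bergman space with weight $(1-|z|^2)^\alpha$, where $\alpha>-1$.

\begin{theorem}
  \label{thm:ball}
  Let $d \ge 2$ and $0<p<\infty$, and let $\cB$ be $H^p(\Ball_d)$ or $A^p_\alpha(\Ball_d)$. Then there are two vanishing sets for $\cB$, converging to two different boundary points, whose union is a set of uniqueness. In particular, $\cB$ has neither the localization property nor the one-point property.
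\end{theorem}

The positive results all rest on Theorem \ref{thm:key}, an a priori estimate for the Cauchy transform of a functional that is annihilated only locally. Combining such transforms with Levinson's $\log\log$ theorem is a classical technique; see Lyubich--Matsaev \cite{LM} and Domar \cite{Domar75}. The additional difficulty here is that no global annihilating function is available, so there is no bound on the transform inside the disc to start from. We get around this with a compactness argument in the spirit of the Cartan--Serre finiteness theorem \cite{CS}. Duality methods for majorants have been developed extensively by Khabibullin; see for instance \cite{Khabibullin}.

Section \ref{sec:key} contains the a priori estimate. Theorems \ref{thm:majorant} and \ref{thm:banach} are deduced from it in Sections \ref{sec:majorant} and \ref{sec:banach}. Section \ref{sec:bergman} treats radial weights and includes the counterexamples on the disc, and Section \ref{sec:ball} deals with the ball.

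\section{Levinson's theorem and an a priori estimate}
\label{sec:key}

We write $D(c,\rho)$ for the open disc with center $c$ and radius $\rho$, and we put
\[
  t(\zeta) = \min(1, \dist(\zeta,\T)).
\]
A \emph{Levinson function} is a non-increasing function $\lambda: (0,1] \to [1,\infty)$ with $\int_0^1 \log \lambda(\tau) \, d\tau < \infty$. Sums and products of Levinson functions are Levinson functions, and so are $\lambda(\tau/2)$ and $\lambda(\tau)/\tau$. A function $g$ on a subset of $\D$ has Levinson growth if and only if $|g| \le e^{\lambda \circ t}$ for some Levinson function $\lambda$.

The following theorem is usually stated with a line in place of $\T$; see \cite{Levinson}, \cite{Domar57} or \cite[Chapter VII]{Koosis}. The exponential map transfers it to the circle.

\begin{theorem}[Levinson]
  \label{thm:levinson}
  Let $U \subset \C$ be open and let $\lambda$ be a Levinson function. The analytic functions $H$ on $U$ with $|H| \le e^{\lambda \circ t}$ on $U \setminus \T$ are uniformly bounded on each compact subset of $U$.
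\end{theorem}

We need a version in which the bound holds only on average. A measurable function $F$ on a bounded open set $U$ is \emph{$\lambda$-tame} if
\[
  \int_{\{\zeta \in U:\, t(\zeta) \ge \tau\}} \log^+|F| \, dA \le \lambda(\tau) \quad \text{ for } 0<\tau \le 1.
\]
It is \emph{tame} if this holds for some Levinson function $\lambda$. Either of the bounds $|F| \le e^{\lambda \circ t}$ and $\|F\|_{L^1(U)} \le C$ makes $F$ tame, with a Levinson function that depends only on the bound and on $U$.

\begin{lemma}
  \label{lem:mean}
  Let $\lambda$ be a Levinson function. The $\lambda$-tame analytic functions on a bounded open set $U$ are uniformly bounded on each compact subset of $U$.
\end{lemma}

\begin{proof}
  Let $V$ be open and relatively compact in $U$, and let $b = \min(1,\dist(V,\partial U))$. If $\zeta \in V \setminus \T$, then $D(\zeta, b\,t(\zeta)/2)$ lies in $U$, and $t \ge t(\zeta)/2$ on this disc. For a $\lambda$-tame analytic function $H$, subharmonicity gives
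  \[
    \log|H(\zeta)| \le 4 b^{-2} t(\zeta)^{-2} \lambda(t(\zeta)/2).
  \]
  Now apply Theorem \ref{thm:levinson} on $V$.
\end{proof}

The reason for working with averages is that tameness survives division.

\begin{lemma}
  \label{lem:reciprocal}
  Let $V \subset U$ be open sets with $V$ relatively compact in $U$. If $f$ is analytic on $U \cap \D$, has isolated zeros and has Levinson growth, then $1/f$ is tame on $V \cap \D$.
\end{lemma}

\begin{proof}
  Let $|f| \le e^{\lambda \circ t}$. Fix $\rho \in (0,\frac14)$ with $2\rho < \dist(V,\C \setminus U)$, and let
  \[
    K = \{c : \dist(c,V) \le \rho,\ |c| \le 1-\rho\}.
  \]
  This is a compact subset of $U \cap \D$, so $\log|f|$ is integrable over $K$. It therefore suffices to estimate the integral of $\log^+|1/f|$ over
  \[
    V_\tau = \{z \in V: 1-\rho < |z| \le 1-\tau\}, \quad 0<\tau<\rho.
  \]

  The function $v = \lambda(\tau/2) - \log|f|$ is superharmonic on $U \cap D(0,1-\tau/2)$, and $v \ge \log^+|1/f| \ge 0$ there. Let $K_\tau = \{c \in K: |c| \le 1-\rho-\tau/2\}$. Then
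  \begin{equation}
    \label{eqn:super}
    \int_{D(c,\rho)} v \, dA \le \rho^2 v(c) \quad \text{ for } c \in K_\tau.
  \end{equation}
  If $z \in V_\tau$, then every $c$ in the disc of radius $\tau/4$ about $z - (\rho-\tau/4) z/|z|$ belongs to $K_\tau$ and satisfies $z \in D(c,\rho)$. Integrating \eqref{eqn:super} over $c \in K_\tau$ thus yields
  \[
    \frac{\tau^2}{16} \int_{V_\tau} v \, dA \le \lambda(\tau/2) + \int_K \big|\log|f|\big| \, dA. \qedhere
  \]
\end{proof}

We come to the main estimate. Note that no size condition is imposed on $\Phi$.

\begin{theorem}
  \label{thm:key}
  Let $U_1,\ldots,U_m$ be bounded open sets that cover $\overline{\D}$, and let $K_j \subset U_j$ be compact. Let $f_j$ be an analytic function on $U_j \cap \D$ with isolated zeros and Levinson growth, and let $\lambda$ be a Levinson function. Then there is a constant $C$ with the following property.

  Suppose that $\Phi$ is measurable on $\D$, that $H_j$ is analytic on $U_j$, and that for each $j$ the function
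  \[
    E_j = \begin{cases}
      H_j - f_j \Phi & \text{ on } U_j \cap \D, \\
      H_j & \text{ on } U_j \setminus \overline{\D}
    \end{cases}
  \]
  is $\lambda$-tame on $U_j$. Then $|H_j| \le C$ on $K_j$ for all $j$.
\end{theorem}

\begin{proof}
  Choose open sets $V_j \supset K_j$, relatively compact in $U_j$, that still cover $\overline{\D}$. We will bound
  \[
    B = \max_j \sup_{V_j} |H_j|,
  \]
  and we may assume that $B \ge 1$. Eliminating $\Phi$ gives
  \begin{equation}
    \label{eqn:cocycle}
    f_k H_j - f_j H_k = f_k E_j - f_j E_k \quad \text{ a.e.\ on } U_j \cap U_k \cap \D.
  \end{equation}
  Hence, almost everywhere on $U_j \cap V_k \cap \D$,
  \[
    \log^+ \frac{|H_j|}{B} \le \log^+|E_j| + \log^+|E_k| + \log^+|f_j| + \log^+\frac{1}{|f_k|} + \log 3.
  \]
  The sets $V_k$ cover $\D$, and $|H_j|/B \le |E_j|$ outside $\overline{\D}$. So by Lemma \ref{lem:reciprocal}, the function $H_j/B$ is $\lambda_1$-tame on all of $U_j$, where the Levinson function $\lambda_1$ does not depend on $\Phi, H_1,\ldots,H_m$.

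  Suppose that there are data $\Phi^{(n)}, H_j^{(n)}$ as in the statement with $B_n \to \infty$. By Lemma \ref{lem:mean} and Montel's theorem, we may assume that $H_j^{(n)}/B_n$ converges locally uniformly on $U_j$ to an analytic function $h_j$. The convergence is uniform on $V_j$, so
  \begin{equation}
    \label{eqn:normalized}
    \max_j \sup_{V_j} |h_j| = 1.
  \end{equation}
  Since $E_j^{(n)}$ is $\lambda$-tame, Chebyshev's inequality shows that $E_j^{(n)}/B_n \to 0$ in measure on $U_j \cap \{t \ge \tau\}$ for each $\tau>0$. Passing to a subsequence, we may assume that $E_j^{(n)}/B_n \to 0$ almost everywhere on $U_j$. Therefore $h_j = 0$ on $U_j \setminus \overline{\D}$, and \eqref{eqn:cocycle} gives $f_k h_j = f_j h_k$ on $U_j \cap U_k \cap \D$.

  The quotients $h_j/f_j$ thus define a single meromorphic function $\Psi$ on $\D$. Pick $w \in \T$ and $j$ with $w \in U_j$. Since $h_j$ vanishes outside $\overline{\D}$, it vanishes on a disc about $w$. Hence $\Psi \equiv 0$, and so all $h_j$ vanish identically. This contradicts \eqref{eqn:normalized}.
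\end{proof}

The passage from series such as \eqref{eqn:nqa} to Levinson functions is standard. We give the short argument, since we make no regularity assumptions.

\begin{lemma}
  \label{lem:legendre}
  Let $(a_n)_{n \ge 0}$ be a non-negative subadditive sequence with $a_0=0$ and $\sum_{n \ge 1} a_n/n^2 < \infty$. Then there is a Levinson function $\lambda$ such that $a_n \le n\tau + \lambda(\tau)$ for all $n \ge 0$ and $\tau \in (0,1]$.
\end{lemma}

\begin{proof}
  The sequence $b_k = 2^{-k} a_{2^k}$ is non-increasing. Averaging $a_n \le a_j + a_{n-j}$ over $0 \le j \le n$ gives $b_k \le 2 \cdot 4^{-k} \sum_{j \le 2^k} a_j$, so $\sum_k b_k < \infty$. Let $K(\tau)$ be the number of $k \ge 0$ with $b_k > \tau$. Then $\int_0^1 K(\tau) \, d\tau \le \sum_k b_k$. Writing $n$ in base two, we obtain
  \[
    a_n \le n\tau + \sum_{k<K(\tau)} a_{2^k} \le n\tau + a_1 2^{K(\tau)}.
  \]
  So we may take $\lambda = (1+a_1) 2^K$.
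\end{proof}

\section{Local and global majorants}
\label{sec:majorant}

\subsection{Gluing}
We prove Theorem \ref{thm:majorant} by duality.

\begin{proof}[Proof of Theorem \ref{thm:majorant}]
  By compactness, there are open discs $U_1,\ldots,U_m$ covering $\overline{\D}$, larger concentric discs $U_j^*$, and analytic functions $g_j \not\equiv 0$ on $U_j^* \cap \D$ with $|g_j| \le W$. Choose continuous functions $\chi_j: \C \to [0,1]$ that equal $1$ on $U_j$ and have compact support in $U_j^*$. Then
  \[
    W_0 = \max_j \chi_j |g_j|
  \]
  is continuous on $\D$, and $W_0 \le W$. Fix an index $i$ and a closed disc $\overline{D(a,2\rho)} \subset U_i \cap \D$ on which $|g_i| \ge c > 0$. Below, $C$ denotes constants that depend only on these choices.

  We claim that there is a constant $C_0$ such that
  \begin{equation}
    \label{eqn:dual}
    1 \le C_0 \int W_0 \, d|\nu|
  \end{equation}
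  for every complex measure $\nu$ with compact support in $\D$ that satisfies $\int P \, d\nu = P(a)$ for all polynomials $P$.

  Let $\gamma > \int W_0 \, d|\nu|$, and define
  \[
    \Phi(\zeta) = \frac{1}{\gamma} \Big( \frac{1}{\zeta-a} - \int \frac{d\nu(z)}{\zeta-z} \Big).
  \]
  This function is locally integrable on $\C$. By the assumption on $\nu$, it vanishes outside a compact subset of $\D$. In the sense of distributions, $\overline{\partial} \Phi = \frac{\pi}{\gamma}(\delta_a - \nu)$. Put $f_j = (z-a) g_j$ and
  \[
    E_j(\zeta) = \frac{1}{\gamma} \int_{U_j} \frac{f_j(z) \, d\nu(z)}{\zeta - z}.
  \]
  Since $|f_j| \le 2W_0$ on $U_j \cap \D$, Fubini's theorem gives $\|E_j\|_{L^1(U_j)} \le C$.

  Extend $f_j \Phi$ by zero to $U_j \setminus \D$. Since $(z-a)\delta_a = 0$, we have
  \[
    \overline{\partial}(f_j \Phi) = -\frac{\pi}{\gamma} f_j \nu = -\overline{\partial} E_j \quad \text{ on } U_j.
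  \]
  By Weyl's lemma, $f_j \Phi + E_j$ agrees almost everywhere with an analytic function $H_j$ on $U_j$. Theorem \ref{thm:key} now shows that $|H_i| \le C$ on $\overline{D(a,2\rho)}$. On the annulus $\rho < |\zeta-a| < 2\rho$, we have $|f_i| \ge c\rho$, so the integral of $|\Phi| = |H_i - E_i|/|f_i|$ over this annulus is at most $C$.

  Fix a smooth function $\chi: \C \to [0,1]$ with compact support in $D(a,2\rho)$ that equals $1$ on $D(a,\rho)$. Then
  \[
    \frac{1}{\gamma} \Big| 1 - \int \chi \, d\nu \Big| = \Big| \int \Phi \, \overline{\partial}\chi \, dA \Big| \le C.
  \]
  Also $|\int \chi \, d\nu| \le \gamma/c$, because $W_0 \ge c$ on the support of $\chi$. Thus $1 \le (C+1/c)\gamma$, and \eqref{eqn:dual} follows.

  Now let $|a|<r<1$, and equip the polynomials with the norm
  \[
    P \mapsto \sup_{|z| \le r} \frac{|P(z)|}{W_0(z) + 1-r}.
  \]
  By the Hahn--Banach and Riesz theorems, the norm of the functional $P \mapsto P(a)$ equals $\int (W_0+1-r) \, d|\nu|$ for some measure $\nu$ as in the claim. This norm is therefore at least $1/C_0$. So there is a polynomial $P_r$ with $P_r(a) = 1/(2C_0)$ and $|P_r| \le W_0 + 1-r$ on $\overline{D(0,r)}$. By Montel's theorem, $P_r$ converges locally uniformly along some sequence $r \to 1$. The limit $f$ satisfies $f(a) \ne 0$ and $|f| \le W_0 \le W$.
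\end{proof}

\begin{corollary}
  \label{cor:sum}
  Let $Z$ be a discrete sequence, and let $U_1,\ldots,U_m$ be open discs that are centered on $\T$ and cover $\T$. Suppose that $f_j \not\equiv 0$ is analytic on $U_j \cap \D$, has Levinson growth and vanishes on $Z \cap U_j$. Then there is an analytic function $f \not\equiv 0$ on $\D$ that vanishes on $Z$ and satisfies
  \[
    |f(z)| \le 1 + \sum_{j:\, z \in U_j} |f_j(z)| \quad \text{ for all } z \in \D.
  \]
\end{corollary}

\begin{proof}
  Choose $U_0 = D(0,r)$ with $r<1$ so that $U_0,\ldots,U_m$ cover $\overline{\D}$. Let $f_0$ be a non-zero polynomial that vanishes on $Z \cap U_0$ and is bounded by $1$ on $\D$. Choose continuous functions $\chi_j: \C \to [0,1]$ with compact support in $U_j$ so that near each point of $\overline{\D}$, one of them equals $1$. Theorem \ref{thm:majorant} applies to $W = \max_{0 \le j \le m} \chi_j |f_j|$ and gives $f \not\equiv 0$ with $|f| \le W$. If $b$ occurs $k$ times in $Z$, then $W(z) = O(|z-b|^k)$ near $b$. Hence $f$ vanishes on $Z$.
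\end{proof}

\subsection{From neighborhoods to points}
The step from localization to the one-point property is the compactness argument of Hartz and Richter \cite[Theorem 2.5]{HR}. We phrase it so that it also applies to quasi-norms and to the ball.

\begin{lemma}
  \label{lem:finite}
  Let $\cB$ be a quasi-normed space of analytic functions on $\D$ or $\Ball_d$ whose closed unit ball is compact in the topology of locally uniform convergence. If $T_1,T_2,\ldots$ are sets of uniqueness, then there are finite subsets $F_n \subset T_n$ such that $\bigcup_n F_n$ is a set of uniqueness.
\end{lemma}

\begin{proof}
  For finite $F \subset T_n$, consider the functions $f$ in the closed unit ball that vanish on $F$ and satisfy $\max_{|z| \le 1/2} |f(z)| \ge 1/n$. These form a compact set, which decreases as $F$ increases. The intersection over all $F$ is empty, so the set is empty for some $F = F_n$. Consequently, a function in the unit ball that vanishes on every $F_n$ is zero on $\{|z| \le 1/2\}$.
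\end{proof}

\begin{proposition}
  \label{prop:onepoint}
  Let $\cB$ be a space on $\D$ as in Lemma \ref{lem:finite} that contains the polynomials. If $\cB$ has the localization property, then it has the one-point property.
\end{proposition}

\begin{proof}
  Let $S$ be a discrete set of uniqueness. By localization, there is $w \in \T$ such that each $T_n = S \cap D(w,1/n)$ is a set of uniqueness. We regard the sets $F_n$ of Lemma \ref{lem:finite} as sets of terms of $S$. Their union is a set of uniqueness, hence infinite, and it converges to $w$.
\end{proof}

\section{Banach spaces of analytic functions}
\label{sec:banach}

In this section, $\cB$ satisfies the hypotheses of Theorem \ref{thm:banach}. Some iterate $L^n f$ of a non-zero $f \in \cB$ does not vanish at the origin, and $g - M_z L g = g(0)$ for all $g \in \cB$. Hence $\cB$ contains the polynomials. Define
\begin{align*}
  R_\zeta f &= \frac{f}{\zeta-z} = \sum_{n=0}^\infty \zeta^{-n-1} M_z^n f && (|\zeta|>1), \\
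  Q_\zeta f &= \frac{f - f(\zeta)}{z-\zeta} = \sum_{n=0}^\infty \zeta^n L^{n+1} f && (|\zeta|<1).
\end{align*}
The powers of $\zeta$ in these series have modulus at most $e^{-n t(\zeta)/2}$. We apply Lemma \ref{lem:legendre} to $a_n = \log^+\|M_z^n\| + \log^+\|L^n\|$, with $\tau = t(\zeta)/4$. It shows that both series converge in operator norm, locally uniformly in $\zeta$, and that
\begin{equation}
  \label{eqn:resolvent}
  \|R_\zeta\| \le e^{\lambda(t(\zeta))} \quad \text{ and } \quad \|Q_\zeta\| \le e^{\lambda(t(\zeta))}
\end{equation}
for some Levinson function $\lambda$. Since $f(\zeta) = f(0) + \zeta \,(Q_\zeta f)(0)$, every $f \in \cB$ has Levinson growth.

Fix open discs $U_0,\ldots,U_m$ that cover $\overline{\D}$ and non-zero functions $f_0,\ldots,f_m \in \cB$. Let $\cE$ be the linear space of all $\ell \in \cB^*$ for which there are a meromorphic function $\Phi$ on $\D$ and analytic functions $H_j$ on $U_j$ such that
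\begin{equation}
  \label{eqn:E}
  H_j(\zeta) = \begin{cases}
    f_j(\zeta) \Phi(\zeta) - \ell(Q_\zeta f_j) & \text{ for } \zeta \in U_j \cap \D, \\
    \ell(R_\zeta f_j) & \text{ for } \zeta \in U_j \setminus \overline{\D}.
  \end{cases}
\end{equation}
Informally, $\ell \in \cE$ means that $f_j$ annihilates $\ell$ over $U_j$ for each $j$. As an example, let $\ell$ be the evaluation $\delta_b$ at $b \in \D$. Then both lines of \eqref{eqn:E} hold with
\begin{equation}
  \label{eqn:delta}
  \Phi(\zeta) = \frac{1}{\zeta-b} \quad \text{ and } \quad H_j(\zeta) = \frac{f_j(b)}{\zeta-b},
\end{equation}
and this $H_j$ is analytic on $U_j$ precisely when $b \notin U_j$ or $f_j(b) = 0$.

\begin{proposition}
  \label{prop:annihilator}
  There is a non-zero $f \in \cB$ such that $\ell(f) = 0$ for all $\ell \in \cE$.
\end{proposition}

\begin{proof}
  It suffices to show that $\cE$ is a proper weak-$*$ closed subspace of $\cB^*$.

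  Let $(\ell_\alpha)$ be a net in the unit ball of $\cE$ that converges weak-$*$ to $\ell$, and let $\Phi^\alpha, H_j^\alpha$ be the associated functions. By \eqref{eqn:resolvent} and Theorem \ref{thm:key}, the functions $H_j^\alpha$ are uniformly bounded on compact subsets of $U_j$. After passing to a subnet, they converge locally uniformly to analytic functions $H_j$, and the second line of \eqref{eqn:E} holds for $\ell$. At each $\zeta \in U_j \cap \D$ with $f_j(\zeta) \ne 0$, we have
  \[
    \Phi^\alpha(\zeta) \to \frac{H_j(\zeta) + \ell(Q_\zeta f_j)}{f_j(\zeta)}.
  \]
  The meromorphic functions on the right therefore agree on overlaps. They define a meromorphic function $\Phi$ on $\D$ for which the first line of \eqref{eqn:E} holds. Thus $\ell \in \cE$, and $\cE$ is weak-$*$ closed by the Krein--\v{S}mulian theorem.

  To see that $\cE$ is proper, choose $i$ and $b \in U_i \cap \D$ with $f_i(b) \ne 0$. Suppose that $\delta_b \in \cE$, with associated functions $\Phi$ and $H_j$. Take $w \in \T$ and $k$ with $w \in U_k$. The second line of \eqref{eqn:E} and the identity theorem give $H_k(\zeta) = f_k(b)/(\zeta-b)$ near $w$. The first line then gives $\Phi(\zeta) = 1/(\zeta-b)$ at the points of $\D$ near $w$, and hence on all of $\D$. But then $H_i$ has a pole at $b$, a contradiction.
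\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
  (a) Let $Z$ be a discrete sequence that is a vanishing set near each point of $\T$. Cover $\T$ by discs $U_1,\ldots,U_m$ for which there are non-zero $f_j \in \cB$ vanishing on $Z \cap U_j$. Complete this to a cover of $\overline{\D}$ by a disc $U_0 = D(0,r)$ with $r<1$, and let $f_0$ be a non-zero polynomial vanishing on $Z \cap U_0$.

  Suppose that $b$ occurs more than $k$ times in $Z$, where $k \ge 0$. Differentiating \eqref{eqn:E} and \eqref{eqn:delta} $k$ times with respect to $b$ shows that the functional $g \mapsto g^{(k)}(b)$ satisfies \eqref{eqn:E} with
  \[
    \Phi(\zeta) = \frac{k!}{(\zeta-b)^{k+1}} \quad \text{ and } \quad H_j(\zeta) = \frac{\partial^k}{\partial b^k} \frac{f_j(b)}{\zeta-b}.
  \]
  If $b \in U_j$, then $H_j = 0$. Otherwise, $H_j$ has no pole in $U_j$. So this functional belongs to $\cE$, and the function provided by Proposition \ref{prop:annihilator} vanishes on $Z$.

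  If $\cB$ has the Fatou property, then its unit ball is compact by the uniform boundedness principle and Montel's theorem. Proposition \ref{prop:onepoint} then gives the one-point property.

  (b) The ``only if'' part is clear, since $I_U$ divides $I$. For the converse, choose discs $U_0,\ldots,U_m$ as in (a) and non-zero functions $f_j \in \cB \cap I_{U_j} H^1$. For $j=0$, a polynomial will do. The inclusion $\cB \subset H^1$ is continuous by the closed graph theorem. For $n \ge 0$, let $\psi = z^n/I$ and
  \[
    \ell_n(g) = \frac{1}{2\pi i} \int_\T g \psi \, dz.
  \]
  A function $g \in H^1$ belongs to $IH^1$ if and only if $\ell_n(g) = 0$ for all $n \ge 0$. By Proposition \ref{prop:annihilator}, it remains to show that $\ell_n \in \cE$.

  Write $\cC u(\zeta) = \frac{1}{2\pi i} \int_\T \frac{u(z)}{z-\zeta} \, dz$, and let $\Phi = \psi - \cC\psi$ on $\D$. The right-hand side of \eqref{eqn:E} then equals $f_j \psi - \cC(f_j \psi)$ inside the disc and $-\cC(f_j\psi)$ outside. We factor
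  \[
    f_j \psi = h \varphi, \quad \text{ where } h = \frac{z^n f_j}{I_{U_j}} \in H^1 \text{ and } \varphi = \frac{I_{U_j}}{I}.
  \]
  The zeros and the singular measure of the inner function $I/I_{U_j}$ lie outside the open set $U_j$. So by reflection, $\varphi$ extends analytically to $U_j$. Since $\cC h = h$ inside the disc and $\cC h = 0$ outside, both lines of \eqref{eqn:E} are given by
  \[
    H_j(\zeta) = -\frac{1}{2\pi i} \int_\T h(z) \frac{\varphi(z) - \varphi(\zeta)}{z-\zeta} \, dz.
  \]
  The difference quotient is analytic in $\zeta \in U_j$. It is bounded for almost all $z \in \T$, uniformly for $\zeta$ in compact subsets of $U_j$. Hence $H_j$ is analytic on $U_j$.
\end{proof}

We record what the one-point property means for the M\"untz--Sz\'asz problem with complex exponents.

\begin{corollary}
  \label{cor:muntz}
  Let $1 \le p<\infty$, and let $\alpha_n$ be distinct complex numbers with $\Re \alpha_n > -1/p$. If the system $\{x^{\alpha_n}\}$ is complete in $L^p(0,1)$, then it has a complete subsystem whose exponents converge in the Riemann sphere.
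\end{corollary}

\begin{proof}
  Let $p'$ be the conjugate exponent and let $s = (1+z)/(1-z)$. Let $\cB$ be the space of functions
  \[
    f(z) = (s+1) \int_0^\infty h(y) e^{-sy} \, dy, \quad h \in L^{p'}(0,\infty),
  \]
  with $\|f\| = \|h\|_{p'}$. By Alaoglu's theorem, it has the Fatou property. The substitution $x = e^{-y}$ shows that a subsystem is complete if and only if the points $z_n$ that correspond to $s_n = \alpha_n + 1/p$ form a set of uniqueness for $\cB$. If the $z_n$ accumulate in $\D$, then any subsequence converging in $\D$ will do. Otherwise Theorem \ref{thm:banach} applies, once we have checked \eqref{eqn:nqa}.

  The operator $M_z^n$ acts on $h$ as convolution with $\delta_0 + k_n$, where $k_n$ has Laplace transform $(\frac{s-1}{s+1})^n - 1$. By Plancherel's theorem, $\|k_n\|_1 \le \|(1+y)k_n\|_2 = O(n)$. The operator $L$ acts as
  \[
    h(y) \mapsto h(y) - 2\int_0^\infty h(y+u) e^{-u} \, du,
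  \]
  which is the transpose of convolution with $\delta_0 + k_1$ on $L^p(0,\infty)$. Hence $\|M_z^n\| + \|L^n\| = O(n)$.
\end{proof}

\section{Bergman spaces with radial weights}
\label{sec:bergman}

We treat Bergman spaces and growth spaces together. In this section, $\cB$ is one of the following:
\begin{itemize}
  \item the space $A^p_\omega$, normalized by $\widehat\omega(0)=1$, with $q = \min(p,1)$ and $\eta(r) = \widehat\omega(r)^{1/p}$;
  \item the space of analytic functions with $\|f\| = \sup_{z \in \D} |f(z)|/M(|z|) < \infty$, where $M:[0,1) \to [1,\infty)$ is non-decreasing and $M(0)=1$, with $q=1$ and $\eta(r) = 1/M(r)$.
\end{itemize}
In both cases, $\|\cdot\|^q$ is subadditive, $\cB$ is complete, and $\|gf\| \le \|g\|_\infty \|f\|$ for $g \in H^\infty$. Let
\[
  a_n = \log \frac{1}{\|z^n\|}.
\]
This sequence is non-decreasing and concave, and $a_0=0$. In particular, it is subadditive. Splitting the disc at radius $r$ gives
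\begin{equation}
  \label{eqn:moments}
  r^n \eta(r) \le e^{-a_n} \le 2^{1/q} \max(r^n,\eta(r)) \quad \text{ for } 0<r<1.
\end{equation}
The first inequality shows that $a_n/n \to 0$.

\begin{lemma}
  \label{lem:series_integral}
  If $\sum_n a_n/n^2 < \infty$, then $\int_0^1 \log^+\log^+ \frac{1}{\eta(r)} \, dr < \infty$.
\end{lemma}

\begin{proof}
  Let $\lambda$ be as in Lemma \ref{lem:legendre}, and let $c = q^{-1}\log 2$. Given $\tau \in (0,1]$, let $n$ be the least integer with $n\tau/2 > \lambda(\tau/2) + c$. Then $a_n < n\tau - c$. The second inequality in \eqref{eqn:moments}, with $r = e^{-\tau}$, now forces $\eta(e^{-\tau}) > e^{-n\tau}$. Hence
  \[
    \log \frac{1}{\eta(e^{-\tau})} < n\tau \le 2\lambda(\tau/2) + 2c + 1. \qedhere
  \]
\end{proof}

When the series diverges, we will use the Cartwright--Levinson uniqueness theorem; see \cite{Levinson} or \cite[Chapter VII]{Koosis}. The same obstruction is well known in the study of polynomial approximation with radial weights; see for example \cite{KM}.

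\begin{theorem}[Cartwright, Levinson]
  \label{thm:CL}
  Let $u \in C^\infty(\T)$ vanish on an open arc. If
  \[
    \sum_{n=1}^\infty \frac{1}{n^2} \log \sum_{k \ge n} |\widehat{u}(-k)| = -\infty,
  \]
  then $u=0$.
\end{theorem}

Our sets of uniqueness will be unions of regular polygons. For $R>1$ and $N \ge 1$, let
\[
  r = r(N,R) = \big( \|z^N\|/R \big)^{1/N}.
\]
Then $0<r<1$, and $r(N,R) \to 1$ as $N \to \infty$. The next two lemmas show that vanishing on the whole polygon $\{r\xi: \xi^N=1\}$ is expensive, whereas vanishing on the part that lies over a proper arc is cheap.

\begin{lemma}
  \label{lem:expensive}
  Let $r = r(N,R)$. If $f \in \cB$ vanishes on $\{r\xi : \xi^N=1\}$ and $c z^l$ is the first non-zero term of its Taylor series, then $\|f\| \ge R\, |c|\, \|z^l\|$.
\end{lemma}

\begin{proof}
  By Jensen's formula, the geometric mean of $|f|$ over the circle of radius $\rho$ is at least $|c| \rho^l \max(1,(\rho/r)^N)$. Since $(a_n)$ is subadditive,
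  \[
    \|f\| \ge |c|\, r^{-N} \|z^{N+l}\| \ge |c|\, r^{-N} \|z^N\|\, \|z^l\| = R\,|c|\,\|z^l\|. \qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:cheap}
  Assume that $\sum_n a_n/n^2 = \infty$. Let $J \ne \T$ be a closed arc, let $R>1$ and let $\eps>0$. For all sufficiently large $N$, there is a polynomial $g$ with $g(0)=0$ and $\|g\|^q \le 4\eps^q$ such that
  \begin{equation}
    \label{eqn:interpolate}
    g(r\xi) = 1 \quad \text{ whenever } \xi \in J \text{ and } \xi^N=1.
  \end{equation}
  Here $r = r(N,R)$.
\end{lemma}

\begin{proof}
  Let $d_n = 1+\dist(n,N\Z)$. For $g = \sum_{n=1}^N g_n z^n$, define
  \[
    \|g\|_* = \sum_{n=1}^N |g_n| \, \|z^n\| \, d_n^{2/q}.
  \]
  Then $\|g\|^q \le \|g\|_*^q \sum_{n=1}^N d_n^{-2} \le 4\|g\|_*^q$. So it suffices to solve \eqref{eqn:interpolate} with $\|g\|_* \le \eps$.

  Suppose that this is impossible for infinitely many $N$. For each such $N$, the Hahn--Banach theorem yields a complex measure $\nu_N$ on $\{\xi \in J: \xi^N=1\}$ with $\nu_N(\T)=1$ and $|\int g(r\xi) \, d\nu_N(\xi)| \le \|g\|_*/\eps$ for all $g$ as above. In particular,
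  \begin{equation}
    \label{eqn:coefficients}
    \Big| \int \xi^n \, d\nu_N \Big| \le \eps^{-1} r^{-n} \|z^n\| \, d_n^{2/q} \quad \text{ for } 1 \le n \le N.
  \end{equation}
  The sequence $r^{-n}\|z^n\|$ is log-convex. It equals $1$ at $n=0$ and $R$ at $n=N$, so it is at most $R$ in between. The left-hand side of \eqref{eqn:coefficients} and $d_n$ are both $N$-periodic in $n$. Therefore
  \[
    \Big| \int \xi^n \, d\nu_N \Big| \le \eps^{-1} R \, (1+|n|)^{2/q} \quad \text{ for all } n \in \Z.
  \]
  It follows that a subsequence of $(\nu_N)$ converges to a distribution $\nu$ on $\T$ that is supported in $J$ and satisfies $\langle \nu,1 \rangle = 1$. Since $r(N,R) \to 1$, inequality \eqref{eqn:coefficients} gives
  \[
    |\langle \nu, \xi^n \rangle| \le \eps^{-1} e^{-a_n} (1+n)^{2/q} \quad \text{ for } n \ge 1.
  \]

  Convolve $\nu$ with a smooth function of mean one and sufficiently small support. The result is a non-zero function $u \in C^\infty(\T)$ that vanishes on an arc. Since $(a_n)$ is non-decreasing, $\sum_{k \ge n} |\widehat{u}(-k)| \le C e^{-a_n}$. This contradicts Theorem \ref{thm:CL}.
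\end{proof}

\begin{proposition}
  \label{prop:counterexample}
  If $\sum_n a_n/n^2 = \infty$, then there is a discrete set of uniqueness $S$ for $\cB$, without repeated points, such that every subsequence of $S$ that does not accumulate at all points of $\T$ is a vanishing set.
\end{proposition}

\begin{proof}
  Let $J_1,J_2,\ldots$ be the proper closed arcs whose endpoints are roots of unity. Using Lemma \ref{lem:cheap}, we recursively choose integers $N_k$ and polynomials $g_{k,1},\ldots,g_{k,k}$ as follows. The radii $r_k = r(N_k,k+1)$ increase strictly to $1$. For $1 \le i \le k$, the polynomial $g_{k,i}$ vanishes at the origin, equals $1$ on $\{r_k \xi: \xi \in J_i,\ \xi^{N_k}=1\}$, and satisfies
  \[
    \|g_{k,i}\| \prod_{l=i}^{k-1} \|1-g_{l,i}\|_\infty \le 2^{-k}.
  \]
  Let $S = \bigcup_k \{r_k \xi: \xi^{N_k}=1\}$. By Lemma \ref{lem:expensive}, this is a set of uniqueness.

  For each $i$, consecutive partial products of $\prod_{k \ge i} (1-g_{k,i})$ differ by at most $2^{-k}$ in norm. So the product converges in $\cB$ to a function $f_i$ with $f_i(0)=1$. This function vanishes at all but finitely many $z \in S$ with $z/|z| \in J_i$. If a subsequence $Z$ of $S$ does not accumulate at some point of $\T$, then there is an $i$ such that $z/|z| \in J_i$ for all but finitely many $z \in Z$. Hence $f_i$ times a suitable non-zero polynomial vanishes on $Z$.
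\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bergman}]
  None of the conditions changes when $\omega$ is multiplied by a constant, so we may assume that $\widehat\omega(0)=1$.

  (iii) $\Rightarrow$ (ii) Let $f \in A^p_\omega$. The mean of $|f|^p$ over the circle of radius $r$ is non-decreasing in $r$, so it is at most $\|f\|^p/\widehat\omega(r)$. By the Poisson inequality for the subharmonic function $|f|^p$,
  \begin{equation}
    \label{eqn:growth}
    |f(z)|^p \le \frac{4 \|f\|^p}{(1-|z|)\, \widehat\omega\big(\frac{1+|z|}{2}\big)}.
  \end{equation}
  Under (iii), every function in $A^p_\omega$ therefore has Levinson growth. Corollary \ref{cor:sum} now gives (ii), since $1+\sum_j |f_j| \in L^p(\omega \, dA)$ whenever $f_1,\ldots,f_m \in A^p_\omega$.

  (ii) $\Rightarrow$ (i) By \eqref{eqn:growth}, Montel's theorem and Fatou's lemma, the unit ball of $A^p_\omega$ is compact under locally uniform convergence. So Proposition \ref{prop:onepoint} applies.

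  (i) $\Rightarrow$ (iv) and the final assertion follow from Proposition \ref{prop:counterexample}.

  (iv) $\Rightarrow$ (iii) is Lemma \ref{lem:series_integral}.
\end{proof}

The same construction shows that the growth condition in Theorem \ref{thm:majorant} is optimal.

\begin{corollary}
  \label{cor:sharp}
  Let $M:[0,1) \to (0,\infty)$ be non-decreasing, and suppose that \eqref{eqn:loglog} fails. Then there is a function $W$ with $0 \le W(z) \le M(|z|)$ that satisfies the local hypothesis of Theorem \ref{thm:majorant} but dominates no non-zero analytic function on $\D$.
\end{corollary}

\begin{proof}
  We may assume that $M(0)=1$. By Lemma \ref{lem:series_integral}, Proposition \ref{prop:counterexample} applies to the growth space defined by $M$ and yields a set $S$. Put $W=0$ on $S$ and $W(z) = M(|z|)$ elsewhere. Since $S$ is a set of uniqueness, $W$ dominates no non-zero analytic function. The local hypothesis holds at $w \in \T$ because $S \cap D(w,1)$ is a vanishing set. It holds at $w \in \D$ with $g(z) = z-w$ on a small disc.
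\end{proof}

\begin{remark}
  \label{rem:sharp}
  On $A^2_\omega$ with $\widehat\omega(0)=1$, we have $\|M_z\| \le 1$ and
  \[
    \|L^n\| = \sup_{k \ge 0} e^{a_{k+n}-a_k} = e^{a_n}.
  \]
  So for these spaces, condition \eqref{eqn:nqa} is necessary as well as sufficient for the conclusion of Theorem \ref{thm:banach}(a).
\end{remark}

\section{Hardy and Bergman spaces on the ball}
\label{sec:ball}

The failure of the union property that we use here is of the kind found by Horowitz \cite{Horowitz} on the disc and by Rudin \cite{Rudin} on the ball. The point is to realize it with connected hypersurfaces. Vanishing near one boundary point then propagates along the whole hypersurface.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
  Let $\mu$ be the unitarily invariant probability measure that defines the norm of $\cB$. Put $\kappa = d-1$ for the Hardy space and $\kappa = d+\alpha$ for the Bergman space. Then $\kappa>0$, and
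  \[
    \int |z_1|^{2x} |z_2|^{2y} \, d\mu = \frac{\Gamma(\kappa+1)\Gamma(x+1)\Gamma(y+1)}{\Gamma(\kappa+1+x+y)} \asymp x^{-\kappa-y}
  \]
  as $x \to \infty$, for fixed $y \ge 0$. Let $\theta = 3\kappa/(4p)$ and
  \[
    P_N(z) = N^{1/2+\theta} z_1^N z_2.
  \]
  Then $\|P_N\|^p \asymp N^{-\kappa/4}$ and $\|P_N^2\|^p \asymp N^{\kappa/2}$. We need three facts about these polynomials. Write $e_1 = (1,0,\ldots,0)$.

  First, if $Q$ is a homogeneous polynomial with $Q(e_1) \ne 0$, then $\|Q P_N^2\| \to \infty$. Indeed, $|Q|$ is bounded below on a neighborhood of the circle $\T e_1$, and $P_N \to 0$ uniformly on the rest of the closed ball.

  Second, let $V_N^\pm = \{z \in \Ball_d: P_N(z) = \pm 1\}$. This is the graph of $z_2 = \pm N^{-1/2-\theta} z_1^{-N}$ over the set
  \[
    \{(z_1,z') \in (\C \setminus \{0\}) \times \C^{d-2}: |z_1|^2 + N^{-1-2\theta} |z_1|^{-2N} + |z'|^2 < 1\}.
  \]
  That set is connected, because $x \mapsto x + N^{-1-2\theta} x^{-N}$ is convex on $(0,\infty)$. For large $N$, it contains the points $(\pm(1-1/N),0)$. Thus $V_N^\pm$ is a connected complex manifold, and $\dist(\pm e_1, V_N^\pm) \to 0$.

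  Third, suppose that a non-zero $f \in \cB$ vanishes on $V_N^+ \cup V_N^-$, and let $Q$ be the first non-zero term of its homogeneous expansion. Then
  \begin{equation}
    \label{eqn:slices}
    \|f\| \ge \|Q P_N^2\|.
  \end{equation}
  To see this, let $z \in \Ball_d$. If $|P_N(z)|>1$, then $\xi \mapsto f(\xi z)$ vanishes at the $2N+2$ solutions of $\xi^{2N+2} P_N(z)^2 = 1$. These lie in $\D$, and the product of their moduli is $|P_N(z)|^{-2}$. By Jensen's formula, the mean of $|f(\xi z)|^p$ over $\xi \in \T$ is at least $|Q(z)|^p \max(1,|P_N(z)|^{2p})$ for every $z \in \Ball_d$. Integration gives \eqref{eqn:slices}.

  Now choose unitary maps $u_1,u_2,\ldots$ of $\C^d$, each occurring infinitely often, such that the points $u_k e_1$ are dense in the sphere. Let $G_k = P_{N_k} \circ u_k^{-1}$, where $N_k$ increases so quickly that
  \[
    \|G_k\| \prod_{l<k} (1+\|G_l\|_\infty) \le 2^{-k}.
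  \]
  Then $f_\pm = \prod_k (1 \mp G_k)$ converges in $\cB$ and satisfies $f_\pm(0)=1$. It vanishes on $V^\pm = \bigcup_k u_k V_{N_k}^\pm$. For $n \ge 1$, let
  \[
    T_n^\pm = \{z \in V^\pm: |z \mp e_1| < 1/n\}.
  \]

  We claim that $T_n^+ \cup T_n^-$ is a set of uniqueness. Suppose that a non-zero $f \in \cB$ vanishes on it, and let $Q$ be the first non-zero homogeneous term of $f$. Pick a map $u$ from our sequence with $|u e_1 - e_1| < 1/n$ and $Q(u e_1) \ne 0$. For all large $k$ with $u_k = u$, the function $f$ vanishes on a non-empty open subset of each of the two manifolds $u V_{N_k}^\pm$, by the second fact. It therefore vanishes on both manifolds. By \eqref{eqn:slices} and unitary invariance, $\|f\| \ge \|(Q \circ u) P_{N_k}^2\|$. The right-hand side is unbounded by the first fact, which proves the claim.

  Lemma \ref{lem:finite} now provides finite sets $F_n^\pm \subset T_n^\pm$ such that, with $S^\pm = \bigcup_n F_n^\pm$, the union $S^+ \cup S^-$ is a set of uniqueness. Each $S^\pm$ is a vanishing set, since $f_\pm$ vanishes on it. Adding finitely many points to a vanishing set gives a vanishing set, so both $S^+$ and $S^-$ are infinite. By construction, $S^\pm$ converges to $\pm e_1$. Finally, every convergent subsequence of $S^+ \cup S^-$ lies in $S^+$ or in $S^-$ up to finitely many terms, and so it is a vanishing set.
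\end{proof}

The sets in this example are sequences rather than hypersurfaces, and our method does not decide the following.

\begin{question}
  Suppose that a hypersurface in $\Ball_d$ is, near each boundary point, the zero set of a bounded analytic function defined near that point in $\Ball_d$. Is it the zero set of a bounded analytic function on $\Ball_d$?
\end{question}

\end{document}
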